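# Series for the Wiener–Hopf factor and the supremum of a stable process without Diophantine assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk and Jakubowski expanded the logarithm of the Wiener–Hopf factor of an $\alpha$-stable process for irrational non-Liouville $\alpha$. We regroup their series so that it converges for every $\alpha\in(0,2]$, and we give a necessary and sufficient condition for the original series to converge. We then solve the corresponding two problems for the density of the supremum. We obtain an explicit convergent expansion for every $\alpha\in(0,1)\cup(1,2)$, including rational $\alpha$, with a superexponential error bound that is locally uniform in $\alpha$. We also determine exactly when the Hubalek–Kuznetsov double series converges absolutely.

## 1. Introduction

Let $X$ be the stable process with
$$-\log \mathbb E e^{izX_1}=|z|^\alpha e^{\pi i\alpha(1/2-\rho)\operatorname{sgn}z}.$$
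The parameters are always *admissible*: $\alpha\in(0,2]$ and $\rho=\mathbb P(X_1>0)\in(0,1)\cap[1-1/\alpha,1/\alpha]$. Let $S_t=\sup_{s\le t}X_s$, let $f$ be the density of $S_1$, and let $\mathbf e$ be an independent standard exponential time. Darling's formula (see [GJ], [K1]) for the ladder exponent $\kappa$ and the Wiener–Hopf factor reads
$$\kappa(\gamma,\beta)=\gamma^\rho e^{g(\beta\gamma^{-1/\alpha})},\qquad \mathbb E e^{-\beta S_{\mathbf e}}=e^{-g(\beta)},$$
where
$$g(\beta)=\frac{\sin\pi\rho}{\pi}\int_0^\infty\frac{\beta\log(1+x^\alpha)}{x^2+2x\beta\cos\pi\rho+\beta^2}\,dx .$$
By [GJ, Lemma 5],
$$g(\beta)=g(1/\beta)+\alpha\rho\log\beta, \tag{1}$$
so it suffices to expand $g$ on $(0,1]$.

Throughout, $\|t\|$ is the distance from $t$ to $\mathbb Z$, and
$$h=\min(1,\alpha),\qquad H=\max(1,\alpha),\qquad \mu=\frac1h-\frac1H=\Big|1-\frac1\alpha\Big|.$$
Note that $\alpha\rho\le h$.

### 1.1. Previous results

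Put
$$u_m=\frac{(-1)^{m+1}\beta^m\sin\pi\rho m}{m\sin(\pi m/\alpha)},\qquad v_n=\frac{(-1)^{n+1}\beta^{\alpha n}\sin\pi\rho\alpha n}{n\sin\pi\alpha n}.$$
The main theorem of [GJ] states that
$$g(\beta)=\sum_{m\ge1}u_m+\sum_{n\ge1}v_n,\qquad 0<\beta<1, \tag{2}$$
if $\alpha$ is neither rational nor Liouville. Kuznetsov [K1] independently obtained (2) under the weaker assumption $\alpha\notin\mathbb Q\cup\mathcal L$. Here $\mathcal L$ is the set of irrationals $t$ such that, for some $b>1$, the inequality $|t-p/q|<b^{-q}$ has infinitely many solutions. Both papers give separate formulas for rational $\alpha$. Doney [D] had evaluated $g$ when $\rho\in\mathbb Z+\alpha^{-1}\mathbb Z$.

For the density, let $\alpha\ne1,2$ and define
$$A_m(z)=\prod_{j=1}^m\frac{\sin\frac\pi\alpha(z+\alpha\rho+j-1)}{\sin\frac\pi\alpha(z+j)},\qquad B_n(z)=\prod_{j=1}^n\frac{\sin\pi(z+\alpha\rho+\alpha(j-1))}{\sin\pi(z+\alpha j)},$$
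$$K_x(w)=\begin{cases}\dfrac{x^{\alpha\rho-1+w}}{\Gamma(\alpha\rho+w)\,\Gamma(1-\rho-w/\alpha)},&\alpha>1,\\[3mm] \dfrac{x^{-1-w}}{\Gamma(-w)\,\Gamma(1+w/\alpha)},&\alpha<1.\end{cases}$$
Hubalek and Kuznetsov [HuK] proved that for $\alpha\notin\mathbb Q\cup\mathcal L$ and all $x>0$,
$$f(x)=\sum_{m,n\ge0}t_{m,n}(x),\qquad t_{m,n}(x)=(-1)^{m+n}A_m(0)B_n(0)K_x(m+\alpha n), \tag{3}$$
with absolute convergence. Doney's parameters are covered in [K1]. The case $\alpha\in\mathcal L$ was posed as an open problem in [HuK]. The best later results I know of are the following.

* Kuznetsov [K2] showed that (3) is not absolutely convergent for almost every $\rho$ if $|\alpha-p/q|<b^{-q(\log q)^{1+\varepsilon}}$ infinitely often, for some $b>1$ and $\varepsilon>0$. The rest of $\mathcal L$ remained open.
* Hackmann and Kuznetsov [HaK] showed, for every irrational $\alpha$, that a subsequence of the triangular partial sums of (3) tends to $f(x)$. The subsequence is given by the continued fraction denominators of $2/\alpha$ and can be arbitrarily sparse.
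* For rational $\alpha$, [K2] expresses the Mellin transform of $f$ through dilogarithms. Outside Doney's parameters no explicit series for $f$ was known. Both [HuK] and [HaK] name the residues at multiple poles as the obstacle.

### 1.2. New results for the Wiener–Hopf factor

Call positive integers $m,n$ a *pair* if $|m-\alpha n|<h/2$. Each $m$ and each $n$ belongs to at most one pair. We divide the terms of (2) into *blocks*.

* An unpaired term $u_m$ or $v_n$ is a block, with exponent $m$ or $\alpha n$.
* A pair gives the block $u_m+v_n$, with exponent $\min(m,\alpha n)$. If $m=\alpha n$, this block is defined to be
$$\frac{(-1)^{m+n+1}\beta^m}{\pi n}\Big[\Big(\log\beta-\frac1m\Big)\sin\pi\rho m+\pi\rho\cos\pi\rho m\Big]. \tag{4}$$

**Theorem 1.** *For all admissible $(\alpha,\rho)$ and $0<\beta\le1$, $g(\beta)$ is the sum of the blocks, taken in order of increasing exponent. A block of exponent $\lambda$ has modulus at most $C(1+|\log\beta|)\beta^\lambda/\lambda$, where $C$ is an absolute constant.*

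For irrational $\alpha$, let $p_k/q_k$ be its continued fraction convergents. Sums over $k$ start at $k=2$. Set
$$D_k=q_{k+1}\|\rho p_k\|,\qquad e_k=(-1)^{p_k+q_k}\frac{\alpha\sin\pi\rho p_k}{\pi p_k(\alpha q_k-p_k)} .$$
Since $1/(2q_{k+1})<|\alpha q_k-p_k|<1/q_{k+1}$, we have $|e_k|\asymp D_k/p_k$.

**Theorem 2.** *Let $\alpha$ be irrational and $0<\beta<1$. The three series*
$$\sum_m u_m,\qquad \sum_n v_n,\qquad \sum_k e_k\beta^{p_k}$$
*converge or diverge together, and the same is true for absolute convergence. Whenever they converge, (2) holds. In particular, (2) holds for $\beta<\beta_*$, and both of its series diverge for $\beta_*<\beta<1$, where*
$$1/\beta_*=\max\Big(1,\ \limsup_k D_k^{1/p_k}\Big).$$

### 1.3. New results for the density

Let $\Lambda=\{m+\alpha n:\ m,n\in\mathbb Z_{\ge0}\}$. We attach a term $P_\lambda(x)$ to each $\lambda=m+\alpha n\in\Lambda$. For irrational $\alpha$, put $P_\lambda=t_{m,n}$.

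For $\alpha=p/q$ in lowest terms and $0\le l<pq$, let $d(l)=1$ if $l/q\in\Lambda$ and $d(l)=0$ otherwise. Define
$$V(w)=-\frac\pi p\sum_{l=0}^{pq-1}\Big(d(l)+\frac{w-l/q}{p}\Big)\cot\frac{\pi(w-l/q)}{p},$$
$$E(z)=\exp\int_0^z\Big(\frac1w+V(w)-V(-\alpha\rho-w)\Big)dw .$$
The integrand is holomorphic at $0$. With $r=\lfloor m/p\rfloor+\lfloor n/q\rfloor$, put
$$P_\lambda(x)=\frac{(-1)^{m+n}}{r!}\,\frac{d^r}{dz^r}\Big[z^rE(z)A_m(z)B_n(z)K_x(\lambda+z)\Big]_{z=0}. \tag{5}$$
The proof will show that (5) does not depend on the representation $\lambda=m+\alpha n$. It is a power of $x$ times a polynomial in $\log x$ of degree at most $r$. Since $E(0)=1$ and $E'/E$ is elementary, the coefficients are finite expressions in trigonometric, gamma and polygamma values.

For an integer $L\ge1$, let $T_L$ be the midpoint of a longest component of $[LH,(L+1)H]\setminus\Lambda$.

**Theorem 3.** *Let $(\alpha,\rho)$ be admissible, with $\alpha\ne1,2$. For all $x>0$, $L\ge1$ and $T=T_L$,*
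$$\Big|f(x)-\sum_{\lambda\in\Lambda,\ \lambda<T}P_\lambda(x)\Big|\le C^{T}\,T^{-\mu T}\cdot\begin{cases}x^{\alpha\rho-1+T},&\alpha>1,\\ x^{-1-T},&\alpha<1.\end{cases} \tag{6}$$
*The constant $C=C(\alpha,\rho)$ is bounded on compact sets of such parameters. In particular, when the terms between consecutive points $T_L$ are grouped, $\sum_\lambda P_\lambda(x)$ converges absolutely to $f(x)$ for every $x>0$.*

**Theorem 4.** *Let $\alpha$ be irrational and $x>0$. The double series (3) converges absolutely if and only if*
$$\sum_k D_k\frac{\Gamma(q_k+\rho)}{\Gamma(p_k+\alpha\rho+1)}\,x^{p_k}<\infty\quad(\alpha>1),\qquad \sum_k D_k\frac{\Gamma(p_k+\alpha)}{\Gamma(q_k+2)}\,x^{-p_k}<\infty\quad(\alpha<1). \tag{7}$$
*In that case its sum is $f(x)$. Put*
$$R=\limsup_k\Big(D_k\,\frac{\min(p_k,q_k)!}{\max(p_k,q_k)!}\Big)^{1/p_k}\in[0,\infty].$$
*For $\alpha>1$ the series converges absolutely if $x<1/R$ and has unbounded terms if $x>1/R$. For $\alpha<1$ it converges absolutely if $x>R$ and has unbounded terms if $x<R$.*

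**Corollary 5.** *For irrational $\alpha$, let $\displaystyle\ell(\alpha)=\limsup_k\frac{\log q_{k+1}}{q_k\log q_k}$.*

1. *If $\rho\notin\mathbb Q\cup\mathcal L$, then (2) holds for all $\beta\in(0,1)$ if and only if $\alpha\notin\mathcal L$.*
2. *If $\ell(\alpha)<|\alpha-1|$, then (3) holds for all $\rho$ and $x$. If $\ell(\alpha)>|\alpha-1|$ and $\rho\notin\mathbb Q\cup\mathcal L$, then the series (3) diverges for every $x$.*
3. *For each $R_0\in(0,\infty)$ there is a dense set of $\alpha$ such that $R=R_0$ for all $\rho\notin\mathbb Q\cup\mathcal L$.*
4. *For $\rho=1/2$ there are irrational $\alpha$, approximable by rationals at any prescribed speed, for which (2) holds for all $\beta\in(0,1)$ and (3) holds for all $x>0$.*

The convergence theorem of [HuK] lies within the case $\ell=0$, and the divergence theorem of [K2] within the case $\ell=\infty$. As in those papers, the density results exclude $\alpha=1,2$. I do not study conditional convergence of the ungrouped series (3) at the single critical value of $x$.

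We shall repeatedly use the inequalities, for real $t$ and $y$,
$$2\|t\|\le|\sin\pi t|\le\pi\|t\|,\qquad |\sin t|\cosh y\le|\sin(t+iy)|\le\cosh y. \tag{8}$$
The standard facts on continued fractions that we use are in [Kh].

## 2. Proof of Theorem 1

This is a Mellin–Barnes argument. A closely related integral appears in [K1, Theorem 1], and a similar contour shift is used for hitting times in [KKPW].

We start from two classical formulas:
$$\log(1+y^\alpha)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}\frac{\pi y^s\,ds}{s\sin(\pi s/\alpha)}\qquad(0<c<\alpha),$$
$$\frac{\sin\pi\rho}\pi\int_0^\infty\frac{x^s\,dx}{x^2+2x\cos\pi\rho+1}=\frac{\sin\pi\rho s}{\sin\pi s}\qquad(|\operatorname{Re}s|<1).$$
Replace $x$ by $\beta x$ in the definition of $g$ and apply Fubini's theorem. For $0<c<h$ this gives
$$g(\beta)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}I(s)\beta^s\,ds,\qquad I(s)=\frac{\pi\sin\pi\rho s}{s\,\sin\pi s\,\sin(\pi s/\alpha)}. \tag{9}$$
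In vertical strips, $I(s)=O(e^{-\theta|\operatorname{Im}s|})$ as $|\operatorname{Im}s|\to\infty$, where
$$\theta=\pi(1+1/\alpha-\rho)>0.$$

**The blocks.** At a point $s=m\notin\alpha\mathbb N$ the residue of $-I(s)\beta^s$ is $u_m$. At a point $s=\alpha n\notin\mathbb N$ it is $v_n$.

If $m$ is unpaired then $\|m/\alpha\|\ge h/(2\alpha)$. If $n$ is unpaired then $\|\alpha n\|\ge h/2$. Since $\alpha/h=H\le2$, (8) bounds an unpaired block of exponent $\lambda$ by $2\beta^\lambda/\lambda$.

For a pair, put $\sigma(z)=\pi z/\sin\pi z$ and write
$$I(s)\beta^s=\frac{(-1)^{m+n}J(s)}{(s-m)(s-\alpha n)},\qquad J(s)=\frac{\alpha\beta^s\sin\pi\rho s}{\pi s}\,\sigma(s-m)\,\sigma\Big(\frac s\alpha-n\Big).$$
The residues of $-I(s)\beta^s$ at $m$ and $\alpha n$ add up to
$$(-1)^{m+n+1}\,\frac{J(m)-J(\alpha n)}{m-\alpha n}.$$
When $m=\alpha n$ the residue is $(-1)^{m+n+1}J'(m)$, which equals (4).

On the segment joining $m$ to $\alpha n$ we have $s\ge\lambda>1/2$. Both arguments of $\sigma$ lie in $[-1/2,1/2]$, where $\sigma$ and $\sigma'$ are bounded. Hence $|J'(s)|\le C(1+|\log\beta|)\beta^\lambda/\lambda$ on this segment, with $C$ absolute. The mean value theorem gives the stated bound.

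**The sum.** Move the contour in (9) to $\operatorname{Re}s=T$, where $T=(j+\frac12)h$ for an integer $j\ge1$. Such a line never separates the two points of a pair, and $|\sin(\pi T/h)|=1$. If $\sin(\pi T/H)\ne0$, then by (8) the remaining integral has modulus at most
$$\frac{\beta^T}{2T|\sin(\pi T/H)|}\int_{\mathbb R}\frac{dy}{\cosh(\pi y/\alpha)}=\frac{\alpha\beta^T}{2T|\sin(\pi T/H)|}.$$

If $\alpha=1$, the last sine has modulus one. Otherwise $0<h/H<1$, and at least one of any two consecutive values of $j$ satisfies $\|T/H\|\ge\frac12\|h/H\|$. So the partial sums tend to $g(\beta)$ along a sequence of $T$ with gaps at most $2h$. Each gap contains boundedly many blocks, and the blocks tend to zero. The whole series therefore converges to $g(\beta)$. ∎

*Remark.* Differentiating (4) gives the terms of the last two sums in Proposition 10 of the arXiv version of [GJ], but with the opposite sign. The case $\alpha=2$, where $g(\beta)=\log(1+\beta)$, confirms the sign in (4).

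## 3. Proof of Theorem 2

For irrational $\xi$ and real $u$, put
$$c_n(\xi,u)=\frac{\sin\pi nu}{n\sin\pi n\xi}.$$
Thus $u_m=(-1)^{m+1}c_m(1/\alpha,\rho)\beta^m$ and $v_n=(-1)^{n+1}c_n(\alpha,\alpha\rho)\beta^{\alpha n}$.

**Lemma 6.** *Let $\mathcal Q$ be the set of denominators of the convergents of $\xi$, and write $c_n=c_n(\xi,u)$. Let $\omega_n>0$ satisfy $\limsup\omega_{n+1}/\omega_n<1$. If $\sup_{Q\in\mathcal Q}|c_Q|\omega_Q<\infty$, then $\sum_{n\notin\mathcal Q}|c_n|\omega_n<\infty$.*

*Proof.* The indices with $|c_n|\le1$ contribute a finite sum. Suppose $n\notin\mathcal Q$ and $|c_n|>1$. Then $\|n\xi\|<1/(2n)$. By Legendre's theorem there are a convergent $P/Q$ and an integer $j\ge2$ with $n=jQ$ and $\|n\xi\|=j|Q\xi-P|$. Therefore
$$|\sin\pi n\xi|\ge\frac{2j}\pi|\sin\pi Q\xi|,\qquad |\sin\pi nu|\le j|\sin\pi Qu|,$$
and so $|c_n|\le\frac{\pi}{2j}|c_Q|\le|c_Q|$.

Each fixed $Q$ thus contributes a finite sum. For some $b<1$ and all large $Q$, we have $\omega_{jQ}\le b^{(j-1)Q}\omega_Q$. The contribution of such a $Q$ is at most $|c_Q|\omega_Q\,b^Q/(1-b^Q)$, which is summable over $\mathcal Q$. ∎

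Apart from initial terms, $\mathcal Q=\{q_k\}$ for $\xi=\alpha$, and $\mathcal Q=\{p_k\}$ for $\xi=1/\alpha$.

**Lemma 7.** *As $k\to\infty$,*
$$(-1)^{p_k+1}c_{p_k}(1/\alpha,\rho)=e_k+O(1),\qquad (-1)^{q_k+1}c_{q_k}(\alpha,\alpha\rho)=-e_k+O(1).$$

*Proof.* Drop the index $k$ and put $\delta=\alpha q-p$, so that $\delta\to0$. The first left-hand side equals
$$(-1)^{p+q}\frac{\sin\pi\rho p}{p\sin(\pi\delta/\alpha)},$$
and $1/\sin t-1/t$ is bounded near $0$. The second left-hand side equals
$$-(-1)^{p+q}\frac{\alpha F(\delta)}{\pi\delta},\qquad F(t)=\frac{\sin\pi\rho(p+t)}{p+t}\,\sigma(t).$$
The derivative $F'$ is bounded on $[-1/2,1/2]$, uniformly in $p\ge1$. Hence $F(\delta)=F(0)+O(\delta)$, which gives the claim. ∎

Since $e_k(\alpha q_k-p_k)$ is bounded, Lemma 7 yields, for fixed $\beta\in(0,1)$,
$$u_{p_k}=e_k\beta^{p_k}+O(\beta^{p_k}),\qquad v_{q_k}=-e_k\beta^{p_k}+O(\beta^{p_k}). \tag{10}$$

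Suppose one of the three series in Theorem 2 converges. By (10), both $(u_{p_k})$ and $(v_{q_k})$ are bounded. By Lemma 6, all the other terms $u_m$ and $v_n$ are absolutely summable. The errors in (10) are absolutely summable too. Hence all three series converge, and if one converges absolutely then all do.

In this case, let $T\to\infty$ along the sequence used in Section 2. The corresponding partial sums are $\sum_{m<T}u_m+\sum_{\alpha n<T}v_n$, so (2) follows. The formula for $\beta_*$ is the Cauchy–Hadamard formula combined with $|e_k|\asymp D_k/p_k$. ∎

## 4. Proof of Theorem 3

As in [HuK] and [HaK], we shift the contour in the inverse Mellin transform and use a functional equation to estimate the remainder. Two further ingredients are needed. Lemma 8 controls the small denominators for every $\alpha$, and Lemma 10 evaluates the residues for rational $\alpha$.

### 4.1. Cutting in a longest gap

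**Lemma 8.** *Let $\xi$ be any real number and $M\ge1$ an integer. Let $\tau$ be the midpoint of a longest arc of the complement of $\{j\xi:0\le j<M\}$ in $\mathbb R/\mathbb Z$. Then*
$$\prod_{j=0}^{M-1}|\sin\pi(\tau-j\xi)|\ge(4e)^{-M}.$$

*Proof.* Let $a$ be the length of this arc, and let
$$\nu(t)=\#\{0\le j<M:\ \|\tau-j\xi\|\le t\}.$$
We claim that $\nu(t)\le8Mt$. For $t<a/2$ we have $\nu(t)=0$.

Let $t\ge a/2$ and $z\in\mathbb R/\mathbb Z$. By maximality of $a$, there is $0\le j_0<M$ with $\|z-\tau-j_0\xi\|\le t$. Every $j$ counted by $\nu(t)$ then satisfies $\|z-(j_0+j)\xi\|\le2t$. Hence
$$\nu(t)\le\#\{0\le k<2M:\ \|z-k\xi\|\le2t\}.$$
Integrating over $z$ proves the claim.

Using also $\nu\le M$, we obtain
$$\sum_{j=0}^{M-1}\log\frac1{2\|\tau-j\xi\|}=\int_0^{1/2}\frac{\nu(t)}t\,dt\le\int_0^{1/8}8M\,dt+\int_{1/8}^{1/2}\frac Mt\,dt=M\log(4e).$$
Now apply (8). ∎

### 4.2. The Mellin transform

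Let $G(z)=G(z;\alpha)$ be Barnes' double gamma function. It is a Weierstrass product of genus two, with one zero at $-m-\alpha n$ for each $(m,n)\in\mathbb Z_{\ge0}^2$, multiplied by the exponential of a quadratic polynomial. It satisfies
$$G(z+1)=\Gamma(z/\alpha)G(z),\qquad G(z+\alpha)=(2\pi)^{(\alpha-1)/2}\alpha^{1/2-z}\Gamma(z)G(z). \tag{11}$$
We use Kuznetsov's formula [K1, Theorem 8], restated in [K2, Section 3]:
$$\mathbb E S_1^{-s}=\alpha^{-s}\,\frac{G(\alpha\rho)}{G(1+\alpha-\alpha\rho)}\cdot\frac{G(1+\alpha-\alpha\rho+s)\,G(\alpha-s)}{G(\alpha\rho-s)\,G(\alpha+s)}. \tag{12}$$

For $-\alpha\rho<\operatorname{Re}w<0$, define
$$\Psi(w)=\int_0^\infty\beta^{-w-1}e^{-g(\beta)}\,d\beta .$$
The integral converges by (1). Since $S_{\mathbf e}$ has the law of $\mathbf e^{1/\alpha}S_1$, Fubini's theorem gives
$$\Psi(-s)=\Gamma(s)\Gamma(1-s/\alpha)\,\mathbb E S_1^{-s},\qquad 0<\operatorname{Re}s<\alpha\rho. \tag{13}$$
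Put $W(z)=G(1+\alpha-z)/G(z)$. By (11)–(13),
$$\Psi(w)=\mathrm{const}\cdot W(-w)\,W(\alpha\rho+w). \tag{14}$$
Thus $\Psi$ extends meromorphically to $\mathbb C$ and satisfies $\Psi(w)=\Psi(-\alpha\rho-w)$. Its poles in $\operatorname{Re}w>-\alpha\rho$ lie in $\Lambda$.

By (11) and the reflection formula, $W(z+1)/W(z)$ is a constant multiple of $\sin(\pi z/\alpha)$, and $W(z+\alpha)/W(z)$ is a constant multiple of $\sin\pi z$. Hence $\Psi(z+1)=-A_1(z)\Psi(z)$ and $\Psi(z+\alpha)=-B_1(z)\Psi(z)$. As $B_n$ has period one, iteration gives
$$\Psi(z+m+\alpha n)=(-1)^{m+n}A_m(z)B_n(z)\Psi(z). \tag{15}$$
In particular, in both cases $\alpha>1$ and $\alpha<1$,
$$\Psi(w+h)=-\frac{\sin(\pi(w+\alpha\rho)/H)}{\sin(\pi(w+h)/H)}\,\Psi(w). \tag{16}$$

Set
$$\eta=\frac{\alpha\rho}2,\qquad \theta_0=\frac\pi2\Big(1+\frac1\alpha\Big),\qquad \theta_1=\frac{\theta_0+\theta}2 .$$
Since $\theta-\theta_0=\frac\pi2[(1-\rho)+(1/\alpha-\rho)]>0$, we have $\theta_0<\theta_1<\theta$. In the rest of this section, constants $C$ depend only on $(\alpha,\rho)$ and are locally bounded in these parameters.

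**Lemma 9.** *We have $\lim_{w\to0}w\Psi(w)=-1$, and*
$$|w\Psi(w)|\le Ce^{-\theta_1|\operatorname{Im}w|}\qquad\text{for }-\eta\le\operatorname{Re}w\le h-\eta .$$

*Proof.* Take $c=h-\eta/2$ in (9). It shows that $\tilde g(\zeta)=g(e^\zeta)$ extends holomorphically to $|\operatorname{Im}\zeta|<\theta$, with
$$|\tilde g(\zeta)|+|\tilde g'(\zeta)|\le Ce^{c\operatorname{Re}\zeta}\qquad(|\operatorname{Im}\zeta|\le\theta_1).$$
By (1) and analytic continuation, $\tilde g(\zeta)=\alpha\rho\zeta+\tilde g(-\zeta)$. So in the strip $|\operatorname{Im}\zeta|\le\theta_1$, the function $\chi=(e^{-\tilde g})'$ satisfies
$$|\chi(\zeta)|\le Ce^{c\operatorname{Re}\zeta}\quad(\operatorname{Re}\zeta\le0),\qquad |\chi(\zeta)|\le Ce^{-\alpha\rho\operatorname{Re}\zeta}\quad(\operatorname{Re}\zeta\ge0).$$
Integration by parts gives
$$w\Psi(w)=\int_{\mathbb R}e^{-w\zeta}\chi(\zeta)\,d\zeta,$$
first for $-\alpha\rho<\operatorname{Re}w<0$ and then, by continuation, for $-\alpha\rho<\operatorname{Re}w<c$. At $w=0$ the integral equals $-1$. Moving the contour to $\operatorname{Im}\zeta=-\theta_1\operatorname{sgn}(\operatorname{Im}w)$ gives the bound. ∎

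### 4.3. The residues

**Lemma 10.** *For every $\lambda\in\Lambda$, we have $-\operatorname{Res}_{w=\lambda}\Psi(w)K_x(w)=P_\lambda(x)$.*

*Proof.* For irrational $\alpha$, the functions $A_m$ and $B_n$ are regular at $0$, and the claim follows from (15) and Lemma 9.

Let $\alpha=p/q$. At $z=0$, the function $A_m$ has a pole of order at most $\lfloor m/p\rfloor$, and $B_n$ has one of order at most $\lfloor n/q\rfloor$. By (15), it suffices to prove that $-z\Psi(z)=E(z)$ near $0$. By Lemma 9, this amounts to
$$\Psi'(w)/\Psi(w)=V(w)-V(-\alpha\rho-w). \tag{17}$$
The dilogarithm formula of [K2] already suggests that this logarithmic derivative is elementary. We verify (17) directly.

Put
$$U(w)=\frac{G'}G(1+\alpha+w)+\frac{G'}G(-w).$$
By (14), identity (17) holds with $U$ in place of $V$. So it is enough to show that $U-V$ is constant.

For $l\in\mathbb Z$, define
$$d(l)=\#\{m,n\ge0:\ mq+np=l\}-\#\{m,n\le-1:\ mq+np=l\}.$$
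This extends the earlier definition. Given one integer solution $(m,n)$ of $mq+np=l$, all solutions have the form $(m-kp,n+kq)$. Counting the admissible $k$ gives $d(l)=1+\lfloor m/p\rfloor+\lfloor n/q\rfloor$. Consequently
$$d(l+pq)=d(l)+1,\qquad d(-p-q-l)=-d(l). \tag{18}$$
The Weierstrass product gives $(\log G)'''(z)=2\sum_{m,n\ge0}(z+m+\alpha n)^{-3}$. Therefore
$$U''(w)=-2\sum_{l\in\mathbb Z}\frac{d(l)}{(w-l/q)^3}.$$
The partial fraction expansion of the cotangent gives, for any constant $a$,
$$\frac{d^2}{dt^2}\big[(a+t)\pi\cot\pi t\big]=2\sum_{k\in\mathbb Z}\frac{a+k}{(t-k)^3}.$$
Apply this with $a=d(l)$ and $t=(w-l/q)/p$. The first identity in (18) then yields $V''=U''$, so $U-V$ is affine.

The function $U$ is invariant under $w\mapsto-1-\alpha-w$. So is $V$: by (18), its $l$-th summand depends only on $l$ modulo $pq$, and the reflection interchanges the summands with indices $l$ and $-p-q-l$. An affine function invariant under this reflection is constant. ∎

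### 4.4. The remainder

In any fixed vertical strip, as $|y|=|\operatorname{Im}w|\to\infty$, Lemma 9 and (16) give $\Psi(w)=O(e^{-\theta_1|y|})$. Stirling's formula bounds $K_x(w)$ there by a power of $|y|$ times $e^{\theta_0|y|}$. So $\Psi K_x$ decays exponentially.

Invert the Mellin transform $\mathbb E S_1^{-s}$ on the line $\operatorname{Re}s=\eta$, using (13). If $\alpha>1$, substitute $s=\alpha\rho+w$ and use the symmetry of $\Psi$. If $\alpha<1$, substitute $s=-w$. In both cases
$$f(x)=\frac1{2\pi i}\int_{\operatorname{Re}w=-\eta}\Psi(w)K_x(w)\,dw .$$
The function $K_x$ is entire. By Lemma 10, for $T=T_L$,
$$f(x)-\sum_{\lambda<T}P_\lambda(x)=\frac1{2\pi}\int_{\mathbb R}\Psi(T+iy)K_x(T+iy)\,dy. \tag{19}$$

**The factor $\Psi$.** Let $M=\lceil(L+1)H/h\rceil$, so that $M\le CT$. We have $\Lambda=h\mathbb Z_{\ge0}+H\mathbb Z_{\ge0}$. The points of $\Lambda$ in $[LH,(L+1)H)$ are exactly the points of that interval congruent modulo $H$ to some $jh$ with $0\le j<M$. Hence Lemma 8 applies with $\xi=h/H$ and $\tau=T/H$. Also $\operatorname{dist}(T,\Lambda)\ge H/(2M)$.

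Write $T=t+Nh$, where $N\ge0$ is an integer and $-\eta\le t<h-\eta$. Since $Nh\in\Lambda$, we have $|t|\ge H/(2M)$. Since $(N-1)h<T$, we have $N\le M$. Apply (16) $N$ times, and then (8) and Lemmas 8 and 9:
$$|\Psi(T+iy)|\le\frac{|\Psi(t+iy)|}{\prod_{j=0}^{N-1}|\sin(\pi(T-jh)/H)|}\le CM(4e)^Me^{-\theta_1|y|}. \tag{20}$$

**The factor $K_x$.** Put $\Omega(s)=\Gamma(s/H)/\Gamma(s/h)$. The reflection formula gives
$$K_x(w)=\begin{cases}\dfrac1\pi\,x^{\alpha\rho-1+w}\,\sin\dfrac{\pi(\alpha\rho+w)}H\ \Omega(\alpha\rho+w),&\alpha>1,\\[3mm] -\dfrac\alpha\pi\,x^{-1-w}\,\sin\dfrac{\pi w}H\ \Omega(w),&\alpha<1.\end{cases} \tag{21}$$
For $\operatorname{Re}s\ge1$, Stirling's formula gives $\log\Omega(s)=-\mu s\log s+bs+O(1)$, with $b=b(\alpha)$ real. If $s=a+iy$ with $a\ge1$, then $\operatorname{Re}(s\log s)\ge a\log a-\pi|y|/2$. Finally, $\pi/H+\pi\mu/2=\theta_0$. Therefore
$$|K_1(T+iy)|\le C^T\,T^{-\mu T}e^{\theta_0|y|}. \tag{22}$$
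Passing from $K_1$ to $K_x$ multiplies the modulus by the power of $x$ that appears in (6).

Insert (20) and (22) into (19). Since $\theta_1>\theta_0$ and $M\le CT$, this proves (6). The right side of (6) is summable over $L$, so the grouped series converges absolutely. ∎

**Example.** For $\alpha=1/2$ we have $V(w)=-\pi(1+w)\cot\pi w+\pi(\frac12+w)\tan\pi w$. Formula (5) gives $P_0=0$ and
$$P_{1/2}=\frac{\sin(\pi\rho/2)}{2\sqrt\pi\,x^{3/2}},\qquad P_1=-\frac{\sin\pi\rho}{4\pi x^2},$$
$$P_{3/2}=\frac{\sin\pi\rho\,\sin(\pi\rho/2)}{16\pi^{3/2}x^{5/2}}\Big[\gamma_E-2-\log4x+\pi(2+\rho)\cot\pi\rho+\frac\pi2\tan\frac{\pi\rho}2\Big],$$
where $\gamma_E$ is Euler's constant. As $\rho\to1$, these tend to the corresponding terms of the subordinator density $e^{-1/(4x)}/(2\sqrt\pi\,x^{3/2})$.

## 5. Proofs of Theorem 4 and Corollary 5

For irrational $\xi$, put
$$\Pi_n(\xi,u)=\prod_{j=1}^n\frac{\sin\pi(u+(j-1)\xi)}{\sin\pi j\xi},\qquad \Pi_0=1.$$
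Then $A_m(0)=\Pi_m(1/\alpha,\rho)$ and $B_n(0)=\Pi_n(\alpha,\alpha\rho)$.

We compare these products with the coefficients $c_n$ of the series (2) by means of the $q$-binomial identity. Using such an identity to compare radii of convergence is an idea of Hardy and Littlewood [HL]; see also [DLPS]. We apply it in a weighted algebra, which accommodates the gamma factors and also decides the boundary case.

**Lemma 11.** *Let $\omega_n>0$ satisfy $\omega_0=1$, $\omega_{m+n}\le\omega_m\omega_n$ and $\omega_n^{1/n}\to0$. Then*
$$\sum_n|\Pi_n(\xi,u)|\,\omega_n<\infty\iff\sum_n|c_n(\xi,u)|\,\omega_n<\infty .$$

*Proof.* Consider the formal power series $F(z)=\exp\sum_{n\ge1}c_nz^n=\sum_{n\ge0}F_nz^n$. By the definition of $c_n$,
$$\frac{F(e^{\pi i\xi}z)}{F(e^{-\pi i\xi}z)}=\exp\sum_{n\ge1}\frac{2i\sin\pi nu}{n}z^n=\frac{1-e^{-\pi iu}z}{1-e^{\pi iu}z}.$$
Clearing denominators and comparing coefficients gives $F_n\sin\pi n\xi=F_{n-1}\sin\pi(u+(n-1)\xi)$. Hence $F_n=\Pi_n$.

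The formal series $\sum a_nz^n$ with finite norm $\sum|a_n|\omega_n$ form a commutative unital Banach algebra $\mathcal B$. The coefficient functionals are continuous. So if $\sum c_nz^n\in\mathcal B$, its exponential $F$ lies in $\mathcal B$.

Conversely, suppose $F\in\mathcal B$. The element $z$ has spectral radius $\lim\omega_n^{1/n}=0$, so every character of $\mathcal B$ vanishes on $z$. The element $F-1$ is a norm limit of polynomials without constant term, so every character vanishes on it as well. Thus $F-1$ has spectral radius zero, and $\sum_{j\ge1}(-1)^{j+1}(F-1)^j/j$ converges in $\mathcal B$. Its coefficients are the $c_n$. ∎

*Proof of Theorem 4.* For $t\ge0$, define
$$\omega(t)=x^{t}\,\frac{\Omega(\alpha\rho+t)}{\Omega(\alpha\rho)}\quad(\alpha>1),\qquad \omega(t)=x^{-t}\,\frac{\Omega(\alpha+t)}{\Omega(\alpha)}\quad(\alpha<1).$$
For $s>0$,
$$(\log\Omega)''(s)=\sum_{j\ge0}\big[(s+jH)^{-2}-(s+jh)^{-2}\big]\le0.$$
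So $\log\omega$ is concave and vanishes at $0$. This and Stirling's formula give
$$\omega(s+t)\le\omega(s)\omega(t),\qquad (\log\omega)'(t)=-\mu\log t+O(1)\quad(t\to\infty). \tag{23}$$
In particular, both sequences $\omega(n)$ and $\omega(\alpha n)$ satisfy the assumptions on the weights in Lemmas 6 and 11.

**Step 1: reduction to two single series.** Directly from the definition of $\Pi_n$,
$$\Pi_{n+1}(\xi,u)\sin\pi(n+1)\xi=\Pi_n(\xi,u)\sin\pi(u+n\xi)=\Pi_n(\xi,u+\xi)\sin\pi u .$$
We use this to absorb the sine factor in (21). For $\alpha>1$ we get
$$|t_{m,n}(x)|=C_x\,|\Pi_m(1/\alpha,\rho+1/\alpha)|\,|\Pi_n(\alpha,\alpha\rho)|\,\omega(m+\alpha n).$$
For $\alpha<1$ we get $t_{m,0}=0$ and
$$|t_{m,n+1}(x)|=C_x\,|\Pi_m(1/\alpha,\rho)|\,|\Pi_n(\alpha,\alpha\rho+\alpha)|\,\omega(m+\alpha n).$$
The constant $C_x$ does not depend on $m,n$. It is positive, because $\sin\pi\rho>0$ in the first case and $\sin\pi\alpha\rho>0$ in the second.

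By (23), the sum of either expression over $m,n\ge0$ is finite if and only if its two subsums with $n=0$ and with $m=0$ are finite.

**Step 2: reduction to convergents.** By Lemma 11, we may replace $\Pi$ by $c$ in these two subsums. The addition formula for the sine gives
$$\big|\,|c_n(\xi,u+\xi)|-|c_n(\xi,u)|\,\big|\le1/n,$$
so the shifts of $u$ may be dropped. Thus (3) converges absolutely if and only if
$$\sum_m|c_m(1/\alpha,\rho)|\,\omega(m)<\infty\qquad\text{and}\qquad\sum_n|c_n(\alpha,\alpha\rho)|\,\omega(\alpha n)<\infty .$$
By Lemmas 6 and 7, these two conditions are equivalent to $\sum_k|e_k|\omega(p_k)<\infty$ and $\sum_k|e_k|\omega(\alpha q_k)<\infty$, respectively.

Since $|\alpha q_k-p_k|<1/q_k$, (23) gives $\omega(\alpha q_k)\sim\omega(p_k)$. Both conditions are therefore equivalent to
$$\sum_k\frac{D_k}{p_k}\,\omega(p_k)<\infty .$$
Because $p_k/\alpha=q_k+O(1/q_k)$, we have
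$$\omega(p_k)\asymp x^{p_k}\frac{\Gamma(q_k+\rho)}{\Gamma(p_k+\alpha\rho)}\quad(\alpha>1),\qquad \omega(p_k)\asymp x^{-p_k}\frac{\Gamma(p_k+\alpha)}{\Gamma(q_k+1)}\quad(\alpha<1).$$
This proves criterion (7).

**Step 3: the sum and the critical point.** An absolutely convergent series may be grouped as in Theorem 3, so its sum is $f(x)$.

The gamma ratios in (7) agree with $\min(p_k,q_k)!/\max(p_k,q_k)!$ up to factors $p_k^{O(1)}$. The root test now shows that the critical point for absolute convergence is $1/R$ if $\alpha>1$, and $R$ if $\alpha<1$.

Suppose finally that the terms $t_{m,n}(x)$ are bounded. Comparison with a double geometric series gives absolute convergence at every $x'<x$ if $\alpha>1$, and at every $x'>x$ if $\alpha<1$. Hence the terms are unbounded beyond the critical point. ∎

*Proof of Corollary 5.* Let $a_k$ be the partial quotients of $\alpha$, so that $a_{k+1}\le q_{k+1}\le2q_ka_{k+1}$. If $\rho\notin\mathbb Q\cup\mathcal L$, then $\|\rho n\|^{1/n}\to1$ by the definition of $\mathcal L$. For such $\rho$ we may replace $D_k$ by $q_{k+1}$ in the formulas for $\beta_*$ and $R$. For every $\rho$ we have $D_k\le q_{k+1}$.

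1. By [HuK, Proposition 1], $\alpha\in\mathcal L$ if and only if $\limsup a_{k+1}^{1/q_k}>1$. This is equivalent to $\beta_*<1$.

2. By Stirling's formula,
$$\log\frac{\max(p_k,q_k)!}{\min(p_k,q_k)!}=\big(|\alpha-1|+o(1)\big)\,q_k\log q_k .$$
So $R=0$ in the first case and $R=\infty$ in the second.

3. Start with any finite initial segment of a continued fraction, and continue with
$$a_{k+1}=\Big\lceil R_0^{\,p_k}\,\frac{\max(p_k,q_k)!}{\min(p_k,q_k)!}\Big\rceil .$$
The quantity inside the ceiling tends to infinity, so $R=R_0$. The initial segment is arbitrary, so these $\alpha$ are dense.

4. After any initial segment, choose $a_{k+1}=1$ when $p_k$ is odd, and choose $a_{k+1}$ as large as desired when $p_k$ is even. The second case occurs infinitely often: if $p_{k-1}$ and $p_k$ are both odd, then $p_{k+1}=p_k+p_{k-1}$ is even. For $\rho=1/2$ and large $k$, we have $D_k=0$ when $p_k$ is even and $D_k\le q_k$ when $p_k$ is odd. Hence $\beta_*=1$ and $R=0$. ∎
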